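# Quantum gates with Rydberg superatoms beyond the Rydberg lifetime limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gates on qubits stored in blockaded ensembles with random numbers of atoms, at a fixed single-atom Rabi frequency $\Omega$ and Rydberg decay rate $\Gamma$. We prove that if every decay counts as a failure, a NOT gate has an error at least of order $\Gamma/(\Omega+\Gamma)$ in an ensemble of any size. We then construct gates which tolerate decay. The collective spin is twisted, a short blockade sequence acts on the amplified signal, and the spin is untwisted. For Poisson loading with mean $\bar N$, any single-qubit or two-qubit gate is obtained with worst-case error $O(\bar N^{-1/6+\eta})$ for every $\eta>0$. This holds for any $\Gamma/\Omega$ and any branching of the decay, without measurements or addressing of individual atoms. The result is asymptotic and assumes perfect blockade.

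## I. Introduction

An ensemble of $N$ atoms inside one blockade volume can store a qubit in the absence or presence of a single collective hyperfine excitation [1,2]. Such a superatom does not require single-atom loading, but its Rabi frequency $\Omega\sqrt N$ is random. Beterov *et al.* removed the dependence on $N$ by double adiabatic passage [3] and tested the resulting gates by simulated process tomography [4]. Without decay they found errors below $10^{-4}$ for up to four atoms. With finite lifetimes of the Rydberg and intermediate states, the Hadamard error was 0.4% for $N=1$ and 2.1% for $N=2$.

Later gate schemes are reviewed in Ref. [5], and optimized collective excitation is studied in Ref. [6]. The usual remedy for Rydberg decay is to shorten the time spent in the Rydberg state. For a globally driven controlled-Z gate on two atoms, optimal control gives a decay error of about $2.95\,\Gamma/\Omega$ [7], and the coefficient cannot be reduced below 2.9312 [8]. Ensemble gates face a similar limit, because the stored excitation couples to the Rydberg state with the single-atom Rabi frequency. To our knowledge, no gates on these qubits have been shown to have a decay error which vanishes at fixed $\Gamma/\Omega$. The aim of this work is to construct such gates and to prove a bound on their error.

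We use several known ideas. Blockade can squeeze a collective spin [9] and gives full control of its Dicke states [10]. Twisting a spin amplifies small signals [11]. Squeezing before and after a weak nonlinearity enhances bosonic gates [12,13], and repeated resets permit control through an auxiliary system, including a noisy one [14]. In Refs. [12,13] the squeezing is a separate resource. Here it must be produced by the same decaying Rydberg level, and many decays occur while it is produced. The main task is to show that their total effect on the qubit tends to zero.

Section II describes the model and the pulse sequence. Section III states the error bounds and derives the upper bound from two estimates. Section IV discusses the error sources and the limits of the model. The two estimates and the lower bound are proved in the Appendix.

## II. Quantum gates based on twisting of the collective spin

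Each atom has hyperfine states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. Two ensembles, $A$ and $B$, are illuminated separately and uniformly. Blockade allows at most one Rydberg atom in the two together. Two resonant fields with Rabi frequencies $\Omega/\sqrt2$ and adjustable phases drive the transitions $0$–$r$ and $1$–$r$. They couple only the bright state $|e_\alpha\rangle=(|0\rangle+e^{i\alpha}|1\rangle)/\sqrt2$ to $|r\rangle$. On the blockaded space,

$$
H=\frac\Omega2\left(e^{i\varphi}L^\dagger+e^{-i\varphi}L\right),\qquad L^\dagger=\sum_i|r\rangle\langle e_\alpha|_i . \tag{1}
$$

The atoms decay independently from $|r\rangle$ at the rate $\Gamma>0$. An atom ends in $|0\rangle$, ends in $|1\rangle$, or leaves the system, with arbitrary probabilities $\beta_0,\beta_1,\beta_\varnothing$. Decays are not detected. A *reset* means that the light is off until any Rydberg atom has decayed.

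On states $\psi$ without a Rydberg atom, $m=LL^\dagger$ counts the bright atoms. We write $\psi\otimes|g\rangle$ for such a state and $\psi\otimes|r\rangle$ for $L^\dagger m^{-1/2}\psi$. With Pauli matrices $X,Y,Z$ in the basis $(g,r)$,

$$
H=\frac\Omega2\sqrt m\,(X\cos\varphi+Y\sin\varphi). \tag{2}
$$

The usual logical states are

$$
|\bar0\rangle=|0\dots0\rangle,\qquad|\bar1\rangle=\frac1{\sqrt N}\sum_i|0\dots1_i\dots0\rangle . \tag{3}
$$

They are the two lowest states of the multiplet with total spin $J=N/2$, where $J_+=\sum_i|1\rangle\langle0|_i$. Decay can change both $N$ and $J$. We therefore number the states of every multiplet by $n=J+J_z$ and take $n=0,1$ as the qubit, as in ensemble memories [15]. The pair $\ell=(N,J)$, called the *label*, carries no logical information. For $\beta_1=0$ the encoding (3) itself will be preserved on the remaining atoms.

We identify $|n\rangle$ with the Fock states of a mode $b$ and put $q_\alpha=(e^{i\alpha}b^\dagger+e^{-i\alpha}b)/\sqrt2$, $q=q_0$, $p=q_{\pi/2}$. With $M=\bar N/2$, the bright atom number is exactly

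$$
m=M+\sqrt M\,(x_\alpha+\delta),\qquad x_\alpha=\frac{e^{i\alpha}J_++e^{-i\alpha}J_-}{2\sqrt M},\qquad\delta=\frac{N/2-M}{\sqrt M}. \tag{4}
$$

Here $x_\alpha\approx q_\alpha$, and $\delta$ is the unknown offset due to random loading.

Our elementary operation is the phase gate $\exp[-iF(q_A,q_B)]$ with a monomial $F=c\,q_A^aq_B^{a'}$. We choose a gain $\lambda$ with $1\le\lambda\le M^{1/6}$ and set

$$
j=\left\lceil\frac{\sqrt M}{\lambda^2}\right\rceil,\qquad s=\frac{\pi j}{2\sqrt M},\qquad n_c=\left\lceil\frac{\lambda}{4s^2}\right\rceil . \tag{5}
$$

Thus $s$ is of order $\lambda^{-2}$ and $n_c$ is of order $\lambda^5$. The gate has three stages.

1. *Twisting.* Each ensemble in turn undergoes $n_c$ cycles. For each cycle an independent fair sign $\sigma=\pm1$ selects $\alpha=0$ or $\pi$. The cycle consists of four pulses of duration $4s/\Omega$, with phases $\varphi=0,\pi/2,\pi,3\pi/2$, followed by a reset.
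2. *Phase stage.* A sequence with $\alpha=\pi/2$ and duration $O(1/(\lambda\Omega))$ applies $\exp[-iF(p_A/\lambda,p_B/\lambda)]$. It is constructed in Appendix D and is followed by a reset.
3. *Untwisting.* Stage 1 is repeated with $\varphi\to-\varphi$ and new random signs.

Each twisting pulse has the collective area $2(\pi j+\theta)$, where $\theta=2s(\sqrt m-\sqrt M)\approx s(\sigma q+\delta)$. Without decay the four pulses give

$$
U_0=e^{i\theta Y}e^{i\theta X}e^{-i\theta Y}e^{-i\theta X}=1+2i\theta^2Z+O(\theta^3).
$$

Conjugation by $Z$ reverses $\theta$, so the diagonal elements are even in $\theta$. Hence

$$
\langle g|U_0|g\rangle=1+2i\theta^2+O(\theta^4),\qquad\langle r|U_0|g\rangle=O(\theta^3). \tag{6}
$$

The random sign cancels the terms linear in $q$, as in other uses of mixed unitaries [16]. The ideal action of a cycle is therefore $e^{2is^2q^2}$. That of stage 1 is $S=e^{i\lambda'(q_A^2+q_B^2)/2}$, with $\lambda'=4n_cs^2=\lambda+O(\lambda^{-4})$. Since $S^\dagger pS=p+\lambda'q$, the phase stage sees a signal amplified by $\lambda$ and can be shorter by this factor.

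## III. Error bounds for single-qubit and two-qubit quantum gates

### A. Gate error

Let $\mathcal E$ be the actual process, averaged over the random signs, with everything except $n_A,n_B$ traced out. For a target gate $U$ we define

$$
\varepsilon=\max_\rho\frac12\left\|\mathcal E(\rho)-U\rho U^\dagger\right\|_1 . \tag{7}
$$

The maximum is over all qubit inputs, including those entangled with a reference system. Leakage to $n\ge2$ counts as an error. A maximally entangled input gives the trace distance between process matrices used in Ref. [4], so $\varepsilon$ bounds that error too.

### B. Gates which avoid decay

Consider $N\ge2$ atoms in perfect blockade, with any finite sets of low-lying and Rydberg levels. Every Rydberg level decays at the rate $\Gamma$. Allow any time-dependent Hamiltonian common to all atoms whose block from the low-lying to the Rydberg levels has norm at most $\Omega/2$. Detunings, microwave fields and the duration are unrestricted.

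**Result 1.** *The probability $F_0$ of going from $|\bar0\rangle$ to $|\bar1\rangle$ without a decay satisfies*

$$
F_0\le\exp\left[-\frac{\Gamma}{100(\Omega+\Gamma)}\right]. \tag{8}
$$

The proof is in Appendix E. The bound does not depend on $N$, and it covers adiabatic, composite and numerically optimized pulses alike. A NOT gate can do better only by succeeding in runs in which a decay has occurred.

### C. Gates which tolerate decay

**Result 2.** *Fix a single-qubit or two-qubit gate $U$, the ratio $\Gamma/\Omega$, and $0<\eta<1/3$. For $1\le\lambda\le M^{1/6}$ there is a sequence of pulses and resets with*

$$
\varepsilon\le C\lambda^{-1+3\eta} \tag{9}
$$

*for all branching ratios and all initial labels satisfying*

$$
|N/2-M|\le\tfrac12\lambda^\eta\sqrt M,\qquad|J-M|\le\tfrac12\lambda^\eta\sqrt M \tag{10}
$$

*in each ensemble. The sequence does not depend on the labels or the branching ratios. The light is on for a time at most $C\lambda^{3+\eta}/\Omega$, and $C$ depends only on $U$, $\eta$ and $\Gamma/\Omega$. If $\beta_1=0$ and initially $J=N/2$, the output is in the encoding (3) to the same accuracy.*

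For Poisson loading in the encoding (3), condition (10) fails with probability $O(e^{-\mathrm{const}\cdot\lambda^{2\eta}})$. With $\lambda=M^{1/6}$, the error averaged over the loading is therefore

$$
\boxed{\ \varepsilon\le C'\,\bar N^{-1/6+\eta/2}\ } \tag{11}
$$

For large $\bar N$ this is below the limit set by Eq. (8), and below any fixed multiple of $\Gamma/\Omega$.

In the proof we may take $\lambda$ large, since otherwise Eq. (9) holds after increasing $C$. We may also take the input to be pure.

### D. Elementary phase gate

We call a family of vectors $\chi$, in the space of the two modes and the reference, *regular* if $\|\Pi\chi\|$ is bounded uniformly in $\lambda$ and $M$ for each fixed polynomial $\Pi$ in $q_A,q_B,p_A/\lambda,p_B/\lambda$. We call it *smooth* if this holds for polynomials in $q_A,q_B,p_A,p_B$, that is, if the family is bounded in Schwartz space.

Let $\rho=|\chi\rangle\langle\chi|$ with a regular unit vector $\chi$. Let the labels lie in the *doubled window*, which is (10) without the factors $\frac12$. The Appendix proves the following two estimates in trace norm, with decay included.

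One twisting or untwisting cycle, averaged over $\sigma$, acts as

$$
\rho\otimes\ell\ \longmapsto\ V\rho V^\dagger\otimes\mu_\ell+O(\lambda^{-6+2\eta}),\qquad V=e^{\pm2is^2q^2}. \tag{12}
$$

Here $\mu_\ell$ is a probability distribution of labels. It changes the label with probability $O(\lambda^{-2})$, and changes $N$ and $J$ by at most 3. For $\beta_1=0$ it preserves the relation $J=N/2$.

For $|c|=O(\lambda^{-\eta/2})$, the phase stage acts as

$$
\rho\otimes\ell\ \longmapsto\ V'\rho V'^\dagger\otimes\ell+O(\lambda^{-1+\eta}),\qquad V'=e^{-iF(p_A/\lambda,p_B/\lambda)}. \tag{13}
$$

Now let the input $\psi$ of a phase gate be smooth. The ideal output of the three stages is

$$
\psi'=S^\dagger V'S\psi=\exp\left[-iF\!\left(\frac{\lambda'q_A+p_A}\lambda,\frac{\lambda'q_B+p_B}\lambda\right)\right]\psi .
$$

A phase gate with bounded coefficients conjugates each quadrature into a polynomial with bounded coefficients, so $\psi'$ is smooth. Every intermediate ideal state arises from $\psi$ or $\psi'$ by shears $p\to p+tq$ with $|t|\le\lambda'$. These states are regular, so Eqs. (12) and (13) apply to them.

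We use the Duhamel inequality

$$
\left\|(e^{-iH_1}-e^{-iH_2})\psi\right\|\le\max_{0\le t\le1}\left\|(H_1-H_2)e^{-itH_2}\psi\right\| . \tag{14}
$$

With $H_2=F(q_A,q_B)$ it gives $\psi'=e^{-iF(q_A,q_B)}\psi+O(\lambda^{-1})$.

Quantum operations do not increase trace distance. Hence the errors of the steps, each evaluated on its ideal input, add. While the labels remain in the doubled window, the error of one phase gate is

$$
O(\lambda^5\cdot\lambda^{-6+2\eta})+O(\lambda^{-1+\eta})=O(\lambda^{-1+2\eta}). \tag{15}
$$

The substitution $|1\rangle\to e^{i\alpha}|1\rangle$ only shifts the laser phases and leaves the decay invariant. The same bound therefore holds for any choice of the quadrature $q_\alpha$ in each ensemble.

### E. Single-qubit and two-qubit gates

The four operators

$$
1,\qquad n,\qquad b^\dagger(1-n)+(1-n)b,\qquad ib^\dagger(1-n)-i(1-n)b \tag{16}
$$

preserve the span of $n=0,1$ and form a basis of the Hermitian matrices on it. Drives of this form were used for photon blockade in Ref. [17]. Taking tensor products, we find a Hermitian polynomial $H_U$ in the two modes which preserves the qubit space and generates $U$ there in unit time.

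A Hermitian polynomial in $q,p$ is the Weyl ordering of a real polynomial. Real polynomials are spanned by powers of linear forms, and the Weyl ordering of $(q\cos\alpha+p\sin\alpha)^a$ is $q_\alpha^a$. Up to a constant, $H_U$ is thus a fixed finite sum of terms $c\,q_{A,\alpha}^a\,q_{B,\alpha'}^{a'}$. It can be built from phase gates, as in continuous-variable computation [18].

For every $k$, Suzuki's formulas [19] give a finite product $\Sigma_k(h)$ of exponentials of these terms, with real coefficients proportional to $h$, which agrees with the formal series of $e^{-ihH_U}$ through order $h^k$. Each factor acts on Schwartz space and is infinitely differentiable in $h$ there, so Taylor's theorem applies. For $\psi$ in the invariant qubit space it gives

$$
\Sigma_k(h)\psi=e^{-ihH_U}\psi+O(h^{k+1}), \tag{17}
$$

where the exponential is that of a finite matrix.

We repeat $\Sigma_k(1/R)$ a total of $R=\lceil\lambda^{\eta/2}\rceil$ times, with a fixed $k\ge2/\eta$. The ideal input of each repetition lies in the qubit space, so the ideal inputs of all phase gates form a smooth family. Equations (15) and (17) give the total error

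$$
O(R\lambda^{-1+2\eta})+O(R^{-k})=O(\lambda^{-1+3\eta}).
$$

It remains to control the labels, which in the comparison process evolve by the distributions $\mu_\ell$. There are $O(\lambda^{5+\eta/2})$ cycles, and each changes a label with conditional probability $O(\lambda^{-2})$. By Chernoff's bound, the total drift is $O(\lambda^{3+\eta/2})$ except with probability $e^{-\mathrm{const}\cdot\lambda^3}$. For large $\lambda$ this drift is below $\frac12\lambda^\eta\sqrt M$, so the labels stay in the doubled window. The exceptional probability is negligible even when added at every step.

Each cycle uses the light for a time $O(\lambda^{-2}/\Omega)$, which gives the stated duration. The statement for $\beta_1=0$ follows from the corresponding property of $\mu_\ell$. This proves Result 2. In particular, Eq. (11) applies to the Hadamard gate, the CNOT gate and the generation of Bell states.

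## IV. Error sources

The origin of the exponent $1/6$ can be seen from an order-of-magnitude estimate, which is not part of the proof. About $\Gamma\lambda/(s\Omega)$ decays occur during twisting. Each causes an error $s^2$ by interrupting a cycle, and an error $\lambda^2/N$ by removing an atom from the twisted state. A decay in the phase stage spoils the gate. The sum

$$
\frac\Gamma\Omega\left(\lambda s+\frac{\lambda^3}{sN}+\frac1\lambda\right)
$$

is smallest at $s\sim N^{-1/3}$ and $\lambda\sim N^{1/6}$. We do not know whether another scheme gives a better exponent.

Result 2 covers Rydberg decay, random loading, and the atom loss and depolarization caused by the decay. Its main limitations are the following.

1. *Size of the ensemble.* We have not evaluated $C$, which includes the lengths of high-order product formulas. We claim no improvement for the few-atom ensembles of Ref. [4] or for present experimental sizes.
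2. *Finite blockade.* All pair shifts must be large compared with $\Omega\sqrt N$. Imperfect blockade [20] is not included.
3. *Intermediate state.* Equation (1) describes single-photon excitation, or two-photon excitation with negligible scattering. Scattering from the intermediate state, which contributes to the errors quoted from Ref. [4], is not included.
4. *Motion and inhomogeneity.* We assume frozen atoms, uniform and stable fields, and no ground-state decoherence. The gate becomes longer as its error decreases.
5. *Duration of the resets.* A wait of $14\Gamma^{-1}\ln\lambda$ realizes a reset with error $O(\lambda^{-7})$, which preserves Eq. (9). The whole gate then lasts $O(\lambda^{5+\eta}/\Gamma)$. A fast quench can replace the wait, since the proof allows different branching ratios for the resets.
6. *Long circuits.* Each gate can remove or depolarize $O(\lambda^{3+\eta/2})$ atoms. A long computation would require refreshing the ensembles, which we do not treat.

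## V. Summary

Enlarging a superatom cannot make the probability of a Rydberg decay during a NOT gate vanish. It can, however, make the effect of the decays vanish. Twisting in short cycles amplifies the qubit while each decay disturbs it only weakly, and the amplification shortens the one stage in which a decay is fatal. In perfect blockade this gives all single-qubit and two-qubit gates on randomly loaded ensembles with error $O(\bar N^{-1/6+\eta})$, at a fixed single-atom Rabi frequency and Rydberg lifetime.

## Appendix: derivation of the error bounds

### A. Collective spin operators

An operator is said to be $O(a)$ if it maps each regular family to vectors of norm $O(a)$. The constants are uniform over the doubled window enlarged by 3, where $J\ge M/2\ge\lambda^6/2$ and $\delta=O(\lambda^\eta)$.

Regularity gives $(n+1)^k=O(\lambda^{2k})$. Consequently a matrix of fixed bandwidth with entries $O(a(n+1)^k)$ is $O(a\lambda^{2k})$. We extend the spin operators and physical maps by zero to $n>2J$. The projector on this region is $O((\lambda^2/J)^k)$ for every $k$, so the extension affects none of the estimates.

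We have $J_+|n\rangle=\sqrt{(n+1)(2J-n)}\,|n+1\rangle$. Thus $x_\alpha$ has entries $O(\sqrt{n+1})$, and $x_\alpha-\sqrt{J/M}\,q_\alpha$ has entries $O((n+1)^{3/2}/M)$. Multiplying the banded matrices gives

$$
x_\alpha^d-(J/M)^{d/2}q_\alpha^d=O(\lambda^{d+2}/M)=O(\lambda^{d-4}).
$$

Since $J/M=1+O(\lambda^{-3+\eta})$, the operator $x=x_0$ satisfies

$$
x=q+O(\lambda^{-3+\eta}),\qquad x^2=q^2+O(\lambda^{-2}),\qquad x^4=O(1). \tag{A1}
$$

For $y\ge-1$,

$$
|\sqrt{1+y}-1|\le|y|,\qquad|\sqrt{1+y}-1-y/2|\le y^2/2. \tag{A2}
$$

Put $\xi=\sigma x+\delta$. On the spectrum of $x$, Eq. (A2) gives $|\theta|\le2s|\xi|$ and $|\theta-s\xi|\le s\xi^2/\sqrt M$. Together with Eq. (A1) and $\eta<1/3$, this yields

$$
\begin{aligned}
\theta&=s\delta+\sigma sq+O(\lambda^{-5+2\eta}),\\
\theta^2&=s^2(q^2+2\sigma\delta q+\delta^2)+O(\lambda^{-6}),\\
\theta^d&=O(\lambda^{-(2-\eta)d}),\qquad d\le4 .
\end{aligned} \tag{A3}
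$$

We call uniformly bounded operators $K^\sigma$ *weak* if, up to an irrelevant overall sign,

$$
K^\sigma=\kappa+\sigma\lambda^{-2}E+O(\lambda^{-4+2\eta}). \tag{A4}
$$

Here $\kappa$ is a bounded number, $E$ is a linear combination of $q$ and $p/\lambda$ with bounded coefficients, and neither depends on $\sigma$.

A product of a fixed number of weak operators is weak. Indeed, $E$ preserves regularity, and each remainder is multiplied only by bounded operators. The terms linear in $\sigma$ cancel on averaging, so

$$
\frac12\sum_\sigma K^\sigma\rho K^{\sigma\dagger}=|\kappa|^2\rho+O(\lambda^{-4+2\eta}) \tag{A5}
$$

in trace norm.

### B. Decay of one atom

The evolution commutes with permutations within an ensemble, and the logical state is unaffected by them. We may therefore symmetrize the density matrix. It is then block diagonal in $\ell$ and maximally mixed over equivalent multiplets [21].

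Separating one atom from a spin $J$ leaves a spin $J\pm\frac12$. The probabilities $\pi_\pm$ of these cases are ratios of multiplicities and depend only on $\ell$. The Clebsch–Gordan isometries are

$$
\begin{aligned}
T_-|n\rangle&=\sqrt{1-\frac n{2J}}\,|n\rangle|0\rangle+\sqrt{\frac n{2J}}\,|n-1\rangle|1\rangle,\\
T_+|n\rangle&=\sqrt{1-\frac{n+1}{2J+2}}\,|n\rangle|1\rangle-\sqrt{\frac{n+1}{2J+2}}\,|n+1\rangle|0\rangle .
\end{aligned} \tag{A6}
$$

Since $\langle r|_iL^\dagger m^{-1/2}\psi=\langle e_\alpha|_i\,m^{-1/2}\psi$, a decay first removes a bright atom. After summing over $i$, the Kraus operators of this step are

$$
D_\pm=\sqrt{\pi_\pm}\,\big(\langle0|+\sigma\langle1|\big)T_\pm\left(\frac N{2m}\right)^{1/2}. \tag{A7}
$$

They are contractions, with $m^{-1/2}$ set to zero at $m=0$. The atom is then either lost, with Kraus operator $\sqrt{\beta_\varnothing}$, or returned in the state $a=0,1$, with Kraus operators $\sqrt{\beta_a}\,T_\pm^\dagger|a\rangle$. In the latter, $T_\pm$ refers to the final spin.

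All these operators are weak. By Eq. (A6), $\langle0|T_-$ and $\langle1|T_+$ equal $1+O(\lambda^{-4})$. The other two components are $b/\sqrt{2J}$ and $-b^\dagger/\sqrt{2J+2}$, which have the form $\lambda^{-2}E$. The same holds for their adjoints.

The last factor of Eq. (A7) is $(1+y)^{-1/2}$ with $y=2\sigma\sqrt M\,x/N$. On its spectrum either $m=0$ or $1+y\ge2/N$. It therefore differs from $1-y/2$ by at most a constant times $y^2+\sqrt N y^4$, which is $O(\lambda^{-6})$ by Eq. (A1). This factor has an expansion (A4) and acts first, so $D_\pm$ is weak.

If $J=N/2$, then $\pi_+=0$. If also $\beta_1=0$, the only operator which leaves the maximal spin is $T_+^\dagger|0\rangle$, and it has $\kappa=0$.

### C. Twisting cycle

The four pulses last $\tau=16s/\Omega$, so $\Gamma\tau=O(\lambda^{-2})$. Between decays the generator is

$$
\frac4\tau(\pi j+\theta)(X\cos\varphi+Y\sin\varphi)-\frac{i\Gamma}2|r\rangle\langle r| .
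$$

Its propagators are contractions for all real $\theta$. Each derivative with respect to $\theta$ inserts an operator whose norm integrates to at most 4. Thus every matrix element $f(\theta)$ of a propagator over part of the cycle obeys $|f^{(d)}|\le4^d$, uniformly in $j$. Taylor's theorem and Eq. (A3) show that $f(\theta)$ is weak.

By Duhamel's formula, the propagator for the whole cycle is $U_0+\Gamma\tau\Delta(\theta)$. The same argument bounds $\Delta$ and its first two derivatives. We now sort the quantum-jump histories into four classes.

*Three or more decays during the pulses.* Blockade limits the total decay rate to $\Gamma$. These histories have probability at most $(\Gamma\tau)^3=O(\lambda^{-6})$.

*One or two decays during the pulses.* The Kraus operator is a product of at most three functions $f(\theta)$ and the operators of at most three decays, counting the reset. Each factor is taken with the current label, and the product is weak. The integration over decay times has total weight $\Gamma\tau+(\Gamma\tau)^2/2$, and the number of discrete branches is bounded. By Eq. (A5), these histories give $\rho$ times a nonnegative measure on labels of mass $O(\lambda^{-2})$, with error $O(\lambda^{-6+2\eta})$.

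*A decay only in the reset.* The amplitude preceding this decay is $\Gamma\tau\Delta_{rg}(\theta)+O(\theta^3)$. Dropping the second term changes the output by $O(\lambda^{-8+3\eta})$. The remaining Kraus operator is $\Gamma\tau$ times a weak one, so the preceding conclusion holds again.

*No decay.* By Eqs. (6) and (A3), the Kraus operator is

$$
1\pm2i\theta^2+\Gamma\tau\left[\Delta_{gg}(0)+\Delta_{gg}'(0)\theta\right]+O(\theta^4+\Gamma\tau\theta^2)
=\kappa V+\sigma\kappa'q+O(\lambda^{-6+2\eta}),
$$

with $\kappa=1+O(\lambda^{-2})$ and $\kappa'=O(\lambda^{-4+\eta})$ independent of $\sigma$. Averaging over $\sigma$ leaves $|\kappa|^2V\rho V^\dagger+O(\lambda^{-6+2\eta})$.

In the second and third classes we may replace $\rho$ by $V\rho V^\dagger$, because the difference is $O(\lambda^{-4})$ and their weight is $O(\lambda^{-2})$. Conservation of the trace shows that all weights sum to $1+O(\lambda^{-6+2\eta})$. Normalizing them defines $\mu_\ell$ and proves Eq. (12). Each decay changes $N$ and $J$ by at most 1, and the statement for $\beta_1=0$ follows from the end of Appendix B.

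### D. Phase stage

Phase gates mediated by a qubit were studied in Ref. [22]. We need a two-mode version, which we obtain by the order-by-order cancellation of Ref. [23].

For $\alpha=\pi/2$ and $\nu=A,B$ define

$$
w_\nu=\frac2\lambda\left(\sqrt{m_\nu}-\sqrt M\right),\qquad z_\nu=\frac{x_{\nu,\pi/2}+\delta_\nu}\lambda .
$$

The $w_\nu$ commute and are conserved between decays, so we first treat them as numbers. The pulses act on the three states $g,r_A,r_B$. Let $X_{\nu,\varphi}=e^{i\varphi}|r_\nu\rangle\langle g|+\mathrm{h.c.}$

For $0\le\vartheta<2\pi$ and bounded $u\ge0$, choose the pulse duration $t$ by

$$
\Omega t\sqrt M/2=\vartheta+2\pi\left\lfloor u\sqrt M/(\pi\lambda)\right\rfloor .
$$

Then $t=O(1/(\lambda\Omega))$. Since $\sqrt{m_\nu/M}=1+\lambda w_\nu/(2\sqrt M)$, the pulse equals

$$
\exp\left[-i(\vartheta+uw_\nu)X_{\nu,\varphi}\right] \tag{A8}
$$

up to an error $O(\lambda^{-2}|w_\nu|)$.

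Finite products of the matrices (A8) form a group. Those with $u=0$ give all constant matrices in $SU(3)$. We claim that for each homogeneous polynomial $\Lambda(w)$ of degree $d\ge1$ with values in $\mathfrak{su}(3)$, some product equals $1+\Lambda+O(|w|^{d+1})$.

Multiplying products adds their leading terms. The claim therefore holds for $d=1$, because the conjugates of $iX_{\nu,\varphi}$ span the simple algebra $\mathfrak{su}(3)$. The group commutator of products with leading terms $\Lambda_1,\Lambda_2$ has the leading term $[\Lambda_1,\Lambda_2]$. Commutators span $\mathfrak{su}(3)$, so the claim follows by induction on $d$.

If a product equals $e^\Lambda(1+\Lambda'+\dots)$ with leading error $\Lambda'$, then $\Lambda'$ also takes values in $\mathfrak{su}(3)$. We cancel it by appending a product with leading term $-\Lambda'$. For any $k$, finitely many such steps give $e^\Lambda+O(|w|^k)$. This bound holds for all real $w$, because both matrices are unitary.

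Take $\Lambda=-i\,\mathrm{sgn}(c)\,w_A^aw_B^{a'}\,\mathrm{diag}(1,-1,0)$, $d=a+a'$ and $k\ge2d/\eta$. Multiply every $u$ by $|c|^{1/d}$. For $|c|=O(\lambda^{-\eta/2})$, a number of pulses independent of $\lambda$ then gives

$$
|g\rangle\longmapsto e^{-iF(w_A,w_B)}|g\rangle+O\!\left(\lambda^{-2}|w|+\lambda^{-1}|w|^k\right). \tag{A9}
$$

For a single ensemble the same argument applies with $SU(2)$.

By Appendix A, $z_\nu-p_\nu/\lambda$ is banded with entries $O(\lambda^{-1+\eta}(1+n_\nu/\lambda^2)^{3/2})$. Both $z_\nu$ and $p_\nu/\lambda$ have entries $O((1+n_\nu/\lambda^2)^{1/2})$. Hence every fixed polynomial in $z_A,z_B$ is $O(1)$ and differs from the same polynomial in $p_A/\lambda,p_B/\lambda$ by $O(\lambda^{-1+\eta})$.

Equation (A2) gives $|w_\nu|\le2|z_\nu|$ and $|w_\nu-z_\nu|\le\lambda^{-2}z_\nu^2$. The remainder in Eq. (A9) is therefore $O(\lambda^{-1})$, and

$$
F(w_A,w_B)-F(p_A/\lambda,p_B/\lambda)=O(\lambda^{-1+\eta}).
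$$

The unitary $e^{-itF(p_A/\lambda,p_B/\lambda)}$ shifts $q_\nu$ by a polynomial in $p_A/\lambda,p_B/\lambda$ with bounded coefficients, so it preserves regularity. By Eq. (14), we may replace $e^{-iF(w_A,w_B)}$ by $V'$ with error $O(\lambda^{-1+\eta})$.

Finally, including decay changes the output by at most a constant times $\Gamma$ times the duration, which is $O(\lambda^{-1})$. The reset leaves the ideal output unchanged. This proves Eq. (13).

### E. Probability of a transfer without decay

Let $h(t)$ be the single-atom Hamiltonian and $W$ its block from the low-lying to the Rydberg levels, with $\|W\|\le\Omega/2$. A hat denotes a sum over atoms. Write the normalized no-decay state, which is symmetric, as $\psi=\psi_0+\psi_1$ according to the number of Rydberg atoms. With $P=\|\psi_1\|^2$,

$$
\dot\psi=-i(\hat h\psi-\hat W\psi_1)-\frac\Gamma2(\psi_1-P\psi). \tag{A10}
$$

The probability of no decay is $\exp(-\Gamma\int P\,dt)$.

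Let $\varrho$ be the one-atom density matrix, normalized to trace $N$. Denote its Rydberg block by $\varrho_r$ and its block from the low-lying to the Rydberg levels by $v$. Let $|u\rangle$ be a leading eigenvector of the low-lying block, $Q$ the projector on the low-lying states orthogonal to it, and $f=\mathrm{Tr}\,Q\varrho$. Positivity of $\varrho$ gives $\|v\|_1\le\sqrt{NP}$ and $\|vQ\|_1\le\sqrt{Pf}$.

We follow the quantity

$$
G=\frac{N^2-\mathrm{Tr}\varrho^2}{N-1}-P^2-\mathrm{Tr}\varrho_r^2,
$$

which is initially zero. Eigenvalue interlacing and $\mathrm{Tr}\varrho^2\le N\|\varrho\|$ give

$$
f\le N-\|\varrho\|\le G+2P^2 . \tag{A11}
$$

*Hamiltonian part.* In $\frac d{dt}\mathrm{Tr}\varrho^2=4\,\mathrm{Re}\langle\hat\varrho\psi|\dot\psi\rangle$, the term with $\hat h$ vanishes. The blockade term is

$$
-4\,\mathrm{Im}\langle\hat v\psi_1|\hat W\psi_1\rangle=-4(N-1)\,\mathrm{Im}\,\mathrm{Tr}\,\Xi\omega,\qquad\Xi=(1\otimes v^\dagger)(1+\mathrm{SWAP})(1\otimes W).
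$$

Here $\omega$ is the reduced state of the Rydberg atom and one other atom in $\psi_1$, normalized to trace $P$.

The Rydberg block obeys $\dot\varrho_r=-i([h_r,\varrho_r]+Wv^\dagger-vW^\dagger)$, where $h_r$ is the Rydberg block of $h$. The derivative of $P^2+\mathrm{Tr}\varrho_r^2$ is therefore

$$
4\,\mathrm{Im}\,\mathrm{Tr}[(P+\varrho_r)Wv^\dagger]=4\,\mathrm{Im}\,\mathrm{Tr}\,\Xi(\varrho_r\otimes1).
$$

Combining the two derivatives, the Hamiltonian contribution to $\dot G$ is

$$
4\,\mathrm{Im}\,\mathrm{Tr}\,\Xi\big(\omega-\varrho_r\otimes|u\rangle\langle u|\big)-4\,\mathrm{Im}\,\mathrm{Tr}\big[(P+\varrho_r)WQv^\dagger\big]. \tag{A12}
$$

Put $\zeta=\mathrm{Tr}\,\omega(1\otimes Q)\le\min\{P,f/(N-1)\}$. Projecting the second atom on $|u\rangle$ changes $\omega$ by at most $2\sqrt{P\zeta}$ in trace norm. The projected state differs from $\varrho_r\otimes|u\rangle\langle u|$ by $\zeta$. Also $\|\Xi\|\le\Omega\sqrt{NP}$. Hence expression (A12) is at most

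$$
4(3\sqrt2+1)\,\Omega P\sqrt f\le21\,\Omega P\sqrt{G+2}.
$$

*Decay part.* The operator $\Theta=N^2-\hat\varrho$ is nonnegative, and $\langle\Theta\rangle\le(N-1)(G+2)$. The decay contribution to $\frac d{dt}\mathrm{Tr}\varrho^2$ is

$$
2\Gamma\left[\langle\psi_1|\Theta|\psi_1\rangle-\mathrm{Tr}\,v^\dagger v-P\langle\Theta\rangle\right]\ge-2\Gamma P\left[N+(N-1)(G+2)\right].
$$

The contribution to $\dot\varrho_r$ is $-\Gamma(1-P)\varrho_r$. It lowers $P^2+\mathrm{Tr}\varrho_r^2$ at a rate at most $4\Gamma P^2(1-P)\le\Gamma P$.

Altogether, whenever $G\le1/3$,

$$
\dot G\le P\left[21\,\Omega\sqrt{G+2}+\Gamma(2G+9)\right]\le33(\Omega+\Gamma)P . \tag{A13}
$$

If the final state has $|\langle\bar1|\psi\rangle|^2\le0.99$, Eq. (8) holds because $0.99<e^{-1/100}$. Otherwise $P\le0.01$ at the end. The squared overlap of $|\bar1\rangle$ with any symmetric product state is at most $(1-1/N)^{N-1}\le\frac12$. That of $\psi$ is then at most $(2^{-1/2}+0.1)^2<0.66$.

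The quantity $N-\|\varrho\|$ is the mean number of atoms outside the leading eigenstate of $\varrho$, so it exceeds $0.34$. By Eq. (A11), the final value of $G$ exceeds $1/3$. Equation (A13) then requires $\int P\,dt\ge1/[99(\Omega+\Gamma)]$, which proves Eq. (8).
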